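\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\St}{\mathit{St}}
\newcommand{\Fin}{\mathit{Fin}}
\newcommand{\oN}{\overline{N}}
\newcommand{\oX}{\overline{X}}

\title{\textbf{Determinacy of Conjunctive Queries\\ under Bag Semantics Is Undecidable}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A set of views determines a query if any two databases that agree on the views also agree on the query. Under bag semantics, where answers are counted with multiplicities, determinacy is known to be decidable for Boolean conjunctive queries and for path queries. The case of arbitrary conjunctive queries has been open. We show that it is undecidable. In fact, there is a fixed finite set of tree-shaped views over directed graphs, each with at most five free variables, for which the set of determined Boolean tree-shaped queries is not recursively enumerable. The proof gives for counting queries an analysis by cases over state descriptions, resembling that of propositional determinacy due to Goranko and Kuusisto, and uses it to encode the finite quotients of a finitely presented group.
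\end{abstract}

\section{Introduction}

The subject of this paper is \emph{determinacy} between database queries whose answers are multisets. We first recall where the notion comes from and what is known about it.

\subsection{Determinacy in logic and in databases: some history}

One piece of information determines another when the second cannot vary unless the first does. In database theory this idea underlies functional dependencies \cite{Armstrong}, and in logic it is the primitive notion of Dependence Logic \cite{Vaananen}.

Goranko and Kuusisto \cite{GK} study it as a modality. Their formula $\mathsf{D}(\varphi_1,\ldots,\varphi_k;\psi)$ holds in a set of possible worlds if any two worlds that agree on all the $\varphi_i$ agree on $\psi$. They analyse this operator by cases. A \emph{type} is a conjunction that settles the truth value of each $\varphi_i$. Determinacy holds exactly when $\psi$ is equivalent, throughout the model, to a disjunction of types \cite[Proposition 3.3]{GK}. It also unfolds into a conjunction of constancy statements, one relativised to each type \cite[Section 8.1]{GK}.

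If we take databases as the worlds and queries as the formulae, we arrive at the \emph{query determinacy problem} of Segoufin and Vianu \cite{SV}: given queries $v_1,\ldots,v_k$, called \emph{views}, and a query $q$, do the answers to the views always fix the answer to $q$? This is the basic question when one wants to answer $q$ from stored results, or to be sure that published results do not disclose it. The central case is that of \emph{conjunctive queries}. When answers are sets, the problem is decidable for unary views \cite{NSV} and for path queries \cite{Afrati}. Gogacz and Marcinkowski proved that it is undecidable in general, both over arbitrary databases \cite{GM15} and over finite ones \cite{GM16}.

\subsection{Determinacy under bag semantics}

Database systems keep duplicates in query answers by default. The resulting \emph{bag semantics} behaves quite differently from set semantics, as Chaudhuri and Vardi observed \cite{CV}. Under bag semantics a conjunctive query counts homomorphisms, so determinacy asks whether certain homomorphism counts fix another one.

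The closest earlier work is that of Kwiecie\'n, Marcinkowski and Ostropolski-Nalewaja \cite{KMO}. They proved that determinacy under bag semantics is decidable when the views and the query are Boolean conjunctive queries, that it is decidable for path queries, and that it is undecidable for \emph{unions} of Boolean conjunctive queries. They left open the problem for arbitrary conjunctive queries, and to our knowledge it has remained open.

Neither of the known undecidability results settles it. The result for unions uses the addition that a union provides. The results for set semantics do not transfer, because neither kind of determinacy implies the other (see Section \ref{matrices}). Moreover, counterexamples under set semantics are built by adding missing witnesses, while under bag semantics every count must match exactly.

\subsection{Results and method of this paper}

We prove that determinacy of conjunctive queries under bag semantics is undecidable (Theorem \ref{main}). This holds under all of the following restrictions at once:
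\begin{enumerate}
\item the schema consists of one binary relation;
\item the set of views is fixed, and each view has at most five free variables;
\item the query is Boolean;
\item the views and the query are tree-shaped.
\end{enumerate}
It makes no difference whether the stored relations are sets, multisets or tables with real weights.

Our construction resembles the analysis by types in \cite{GK} in two ways. First, at most one disjunct in a disjunction of types is true, so the disjunction may be read as a sum. Under bag semantics, a sum is what an existential quantifier computes. A single conjunctive query can therefore perform an arbitrary case distinction over state descriptions, provided that the database stores the cases. Secondly, the constancy of such a query across two databases unfolds into one equation for each state description of its free variables. We choose the views so that these equations spell out the relations of a finitely presented group.

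The equations are between matrices, and both sides of each have the same length. To get a group from them we must cancel a matrix that need not be invertible. We arrange for this matrix to be positive semidefinite and pass to its image. The outcome is an exact correspondence between determinacy and commutation in the finite quotients of the group (Theorem \ref{exact}).

Some ingredients are borrowed. The star-shaped query in Section \ref{cells}, whose legs can be read in either of two databases, is a variant of the \emph{spider} of \cite{GM15}. Matrices are used for path queries in \cite{KMO}. The only results that we use without proof are two theorems of Slobodskoi and Malcev; K\"uhne and Yashfe \cite{KY} combine the same two in their work on matroid representations.

Section \ref{prelim} fixes the terminology and prepares the group. Section \ref{views} defines the views and queries, and Section \ref{compare} establishes the correspondence. Section \ref{undec} passes to directed graphs and derives the main theorem. Section \ref{further} lists some remaining questions.

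\section{Preliminaries}\label{prelim}

\subsection{Databases, queries and determinacy}

Fix a countably infinite set of \emph{constants}. A \emph{schema} is a finite set of relation symbols. Throughout, $K$ denotes a set with $\{0,1\}\subseteq K\subseteq\R$.

A \emph{$K$-database} $D$ assigns to each $n$-ary symbol $B$ a function $B^D$ from $n$-tuples of constants to $K$ that is nonzero on only finitely many tuples (cf.\ \cite{GKT}). The $\{0,1\}$-databases are the ordinary finite databases, and we describe them by listing their facts. In $\mathbb{N}$-databases the stored relations are multisets.

A \emph{conjunctive query}, or just a \emph{query}, is a formula
\[
q(\bar x)\ =\ \exists\bar y\,\bigl(B_1(\bar x_1)\wedge\ldots\wedge B_m(\bar x_m)\bigr)
\]
in which every variable occurs in some atom. Its \emph{answer} in $D$ is the function
\[
q^D(\bar c)\ :=\ \sum_{\eta}\ \prod_{j=1}^{m}B_j^D(\eta(\bar x_j)),
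\]
where $\eta$ ranges over the assignments of constants to the variables with $\eta(\bar x)=\bar c$. In an ordinary database this is the number of ways in which $\bar c$ is obtained as an answer.

A query is \emph{Boolean} if it has no free variables, so that its answer is a number. It is \emph{tree-shaped} if its atoms are unary or binary, and the binary atoms, with their directions ignored, are the edges of a tree on the set of variables.

\begin{definition}
Two databases $D_0,D_1$ \emph{agree on} a query $v$ if $v^{D_0}=v^{D_1}$. A set $\V$ of queries, called \emph{views}, \emph{determines $q$ over $K$} if any two $K$-databases that agree on all members of $\V$ also agree on $q$.
\end{definition}

Determinacy under bag semantics, as studied in \cite{KMO}, is determinacy over $\{0,1\}$. Determinacy over $\R$ implies determinacy over $K$, which in turn implies determinacy over $\{0,1\}$.

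\subsection{Queries as matrices}\label{matrices}

Most of our queries have two distinguished free variables, an \emph{input} $x$ and an \emph{output} $y$. Their other free variables are called \emph{parameters}. For each value $\bar z$ of the parameters, the answer to such a query $B$ is a matrix $B^D(\bar z)$, with rows indexed by $x$ and columns by $y$. We only consider two databases at a time, so all matrices can be taken to be square and indexed by the finitely many constants that occur in them.

The \emph{transpose} $B^\T$ is obtained by exchanging the roles of input and output. To form the \emph{product} $BB'$, we rename the variables of the two queries apart, identify the output of $B$ with the input of $B'$, and quantify this variable. Each factor keeps its own parameters, and
\[
(BB')^D(\bar z,\bar z')\ =\ B^D(\bar z)\,B'^D(\bar z').
\]
A query with one free variable is treated in the same way as a column vector, and its transpose as a row vector. Products of tree-shaped queries are tree-shaped.

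Two examples show how bag semantics differs from set semantics. Let $A$ and $B$ be binary symbols. The views $A$ and $BAA^\T$ determine $BA$ over $\R$. Indeed, if $\Delta$ is the difference between the two values of $B$, then $\Delta AA^\T=0$ gives $(\Delta A)(\Delta A)^\T=0$, so $\Delta A=0$. Under set semantics this fails: take $A=\{(1,3),(2,3),(2,4)\}$ and let $B$ be $\{(0,1)\}$ or $\{(0,2)\}$. In the other direction, the Boolean queries $\exists xy\,A(x,y)$ and $\exists xyz\,(A(x,y)\wedge A(x,z))$ are equivalent under set semantics. But the number of edges of a graph does not determine the sum of the squares of its out-degrees.

\subsection{Finite quotients of groups}

We rely on the following two theorems. For the first, in the form stated here, see also \cite[Theorem 2.1]{BW}.

\begin{theorem}[Slobodskoi \cite{Slobodskoi}]\label{slob}
There is a finitely presented group $G$ such that no algorithm decides whether a given word in the generators and their inverses is trivial in every finite quotient of $G$.
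\end{theorem}

\begin{theorem}[Malcev \cite{Malcev}]\label{malcev}
Every finitely generated group of invertible real matrices is residually finite, that is, each of its nontrivial elements remains nontrivial in some finite quotient.
\end{theorem}

The two databases in the definition of determinacy play symmetric roles. For this reason it is convenient to have generators that are their own inverses.

\begin{definition}
An \emph{involutive presentation} consists of a finite alphabet $\Sigma$ with at least two letters, a distinguished letter $t\in\Sigma$, and a finite set $R$ of nonempty words over $\Sigma$. It presents the group
\[
\Gamma\ :=\ \langle\,\Sigma\mid a^2=1\ (a\in\Sigma),\ \ r=1\ (r\in R)\,\rangle .
\]
A word $w\in\Sigma^*$ \emph{finitely commutes with $t$} if $wt=tw$ holds in every finite quotient of $\Gamma$.
\end{definition}

\begin{lemma}\label{group}
There is an involutive presentation for which the set of words that finitely commute with $t$ is not recursively enumerable.
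\end{lemma}

\begin{proof}
Take a finite presentation of the group $G$ of Theorem \ref{slob}, with nonempty relators. Let $\Sigma$ consist of $t$ and two letters $g',g''$ for each generator $g$. For a word $v$ in the generators and their inverses, let $v^\circ$ be obtained by replacing $g$ with $g'g''$ and $g^{-1}$ with $g''g'$. Let $R$ consist of the words $r^\circ$ for the relators $r$ of $G$. Then $v\mapsto v^\circ$ induces a homomorphism $G\to\Gamma$.

If $v$ is trivial in every finite quotient of $G$, then $v^\circ$ is trivial in every finite quotient of $\Gamma$, and so it finitely commutes with $t$.

Otherwise, $G$ has a right action on a finite set $\Omega$ in which $v$ acts nontrivially. Every permutation of $\Omega$ is a product of two permutations of order at most two, since the rotation of a cycle is a product of two reflections. Take two copies of $\Omega$. On the first copy, let $g'$ and $g''$ act as two such permutations whose product is the action of $g$. On the second copy let them act trivially, and let $t$ exchange the copies. This is an action of $\Gamma$. The word $v^\circ$ acts nontrivially on the first copy and trivially on the second, so it does not commute with $t$.

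Hence the set of words that finitely commute with $t$ is undecidable. Its complement is recursively enumerable, because we can list all homomorphisms from $\Gamma$ to finite symmetric groups. The claim follows.
\end{proof}

\section{Views that reason by cases}\label{views}

In this section and the next we fix an arbitrary involutive presentation $(\Sigma,t,R)$ of a group $\Gamma$. The letters $a,b$ range over $\Sigma$. We use the same notation for a word and for the element of $\Gamma$ that it represents.

\subsection{State descriptions and cells}\label{cells}

Let $W$ be the set of all nonempty prefixes of the words in
\[
R\ \cup\ \{\,aba\mid a,b\in\Sigma\,\}.
\]
Then $W$ contains all words of length one or two, so $|W|\geq 6$. We think of the members of $W$ as proposition symbols. A \emph{state description} is a set $\alpha\subseteq W$, namely the set of symbols that it makes true.

Our schema has one unary symbol $U$ and the binary symbols
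\[
\In,\quad \Out,\quad \St,\quad \Fin,\quad L_u\ \ (u\in W),\quad A_a\ \ (a\in\Sigma).
\]

\begin{definition}
For $F\subseteq W$, the \emph{cell} $M_F$ is the query
\[
\exists h\ \exists (z_u)_{u\in W\setminus F}\ \Bigl(\In(x,h)\wedge\Out(h,y)\wedge\bigwedge_{u\in W}L_u(h,z_u)\wedge\bigwedge_{u\in W\setminus F}U(z_u)\Bigr)
\]
with input $x$, output $y$ and parameters $(z_u)_{u\in F}$. We further define
\begin{gather*}
E:=M_\emptyset,\qquad N_F:=M_F\,E^\T,\\
s(x):=\exists z\,(\St(x,z)\wedge U(z)),\qquad f(x):=\exists z\,(\Fin(x,z)\wedge U(z)).
\end{gather*}
\end{definition}

Intuitively, $h$ ranges over the cases of a definition by cases, and $z_u$ is the truth value that the case $h$ requires of $u$. The truth values of the symbols in $F$ are supplied as parameters. Those of the other symbols are read from $U$, which will be the only relation that the views do not disclose. The factor $E^\T$ is there to make $N_\emptyset=EE^\T$ positive semidefinite.

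\subsection{The views and the queries}

\begin{definition}
The set $\V_\Gamma$ consists of the following views.
\begin{enumerate}
\item[(V0)] $E$, and the atomic query $B(x,y)$ for every binary symbol $B$.
\item[(V1)] $N_{\{a\}}N_{\{a\}}$ for all $a\in\Sigma$.
\item[(V2)] $N_{\{u,ua\}}N_{\{a\}}$ for all $u\in W$ and $a\in\Sigma$ with $ua\in W$.
\item[(V3)] $N_{\{r\}}$ for all $r\in R$.
\item[(V4)] $N_{\{b\}}\,A_a\,N_{\{aba\}}$ for all $a,b\in\Sigma$.
\item[(V5)] $s^\T N_{\{t\}}$ and $N_{\{t\}}\,f$.
\end{enumerate}
For a word $w=a_1\cdots a_m\in\Sigma^*$, the Boolean query $q_w$ is
\[
q_w\ :=\ s^\T\,(N_\emptyset A_{a_1})\cdots(N_\emptyset A_{a_m})\,N_\emptyset\,f .
\]
\end{definition}

All of these queries are tree-shaped. The views with the most free variables are those in (V2), which have an input, an output and three parameters. The set $\V_\Gamma$ is finite and does not depend on $w$.

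The views (V1)--(V3) will express the presentation of $\Gamma$. The views (V4) will say that $A_a$ acts as conjugation by $a$, and (V5) that the two databases differ by a factor $t$ at each end of $q_w$.

\subsection{Unfolding agreement into cases}\label{unfold}

Let $D_0$ and $D_1$ be $\R$-databases that agree on (V0). They then give the same matrix to each binary symbol and to $E$, and we denote these matrices by the same letters as the queries. Write $U_i$ for $U^{D_i}$.

For a state description $\alpha$, let $\alpha(u)$ be $1$ if $u\in\alpha$ and $0$ otherwise. Define the matrix $M(\alpha)$ by
\[
M(\alpha)(x,y)\ :=\ \sum_h \In(x,h)\,\Out(h,y)\prod_{u\in W}\Bigl(\sum_z L_u(h,z)\,U_{\alpha(u)}(z)\Bigr).
\]
This is the value of the cell when the legs in $\alpha$ are read in $D_1$ and the others in $D_0$. In particular, $M(\emptyset)=M(W)=E$. Put
\[
N(\alpha):=M(\alpha)E^\T,\qquad \oN(\alpha):=N(W\setminus\alpha),\qquad P:=EE^\T=N(\emptyset)=\oN(\emptyset).
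\]

The next lemma is our counterpart of the unfolding of determinacy into one constancy statement per type.

\begin{lemma}\label{cases}
Suppose that $D_0$ and $D_1$ also agree on a view $v$ that is a product of factors of the form $N_F$ and of factors without parameters. For each occurrence of a factor $N_F$, choose a set $\alpha\subseteq F$. Then the following two products are equal:
\begin{enumerate}
\item the product in which each $N_F$ is replaced by $N(\alpha)$, and the other factors are evaluated in $D_0$;
\item the product in which each $N_F$ is replaced by $\oN(F\setminus\alpha)$, and the other factors are evaluated in $D_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha\subseteq F$ and $\bar z=(z_u)_{u\in F}$, let $\omega_\alpha(\bar z):=\prod_{u\in F}U_{\alpha(u)}(z_u)$. By distributivity,
\begin{align*}
\sum_{\bar z}\omega_\alpha(\bar z)\,N_F^{D_0}(\bar z)&=N(\alpha),\\
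\sum_{\bar z}\omega_\alpha(\bar z)\,N_F^{D_1}(\bar z)&=N\bigl(\alpha\cup(W\setminus F)\bigr)=\oN(F\setminus\alpha).
\end{align*}
The equality $v^{D_0}=v^{D_1}$ holds for all values of the parameters. Multiply both sides by the product of the chosen weights $\omega_\alpha$ and sum over all these values. Different factors have disjoint parameters, so the sum can be taken in each factor separately. This gives the claim.
\end{proof}

\section{Comparing determinacy with commutation}\label{compare}

We now show that $\V_\Gamma$ determines $q_w$ precisely when $w$ finitely commutes with $t$.

\subsection{From a finite action to two databases}

\begin{proposition}\label{counter}
If $w$ does not finitely commute with $t$, then $\V_\Gamma$ does not determine $q_w$ over $\{0,1\}$.
\end{proposition}

\begin{proof}
By assumption, $\Gamma$ has a right action on a finite set $\Omega$ with a point $o$ such that $o\cdot tw\neq o\cdot wt$. For $g\in\Gamma$, let $\rho(g)$ be the matrix with entry $1$ at $(p,p\cdot g)$ for each $p\in\Omega$, and $0$ elsewhere. Then $\rho(g)\rho(g')=\rho(gg')$. Let $\delta_p$ be the column vector with entry $1$ at $p$ and $0$ elsewhere.

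We first assign an element $\gamma(\alpha)\in\Gamma$ to every state description $\alpha$. For $u\in W$, and for $ua\in W$ in the second clause, put
\[
\gamma(\{u\})=\gamma(W\setminus\{u\}):=u,\qquad
\gamma(\{u,ua\})=\gamma(W\setminus\{u,ua\}):=a .
\]
In all other cases put $\gamma(\alpha):=1$. This is well defined, since $|W|\geq 6$ and the set $\{u,ua\}$ determines $a$. We have $\gamma(\emptyset)=1$, and $\gamma(W\setminus\alpha)=\gamma(\alpha)$ for all $\alpha$.

The constants of our two databases are the points of $\Omega$, the pairs $(p,\alpha)$ with $p\in\Omega$ and $\alpha\subseteq W$, and two further constants $0$ and $1$. Both databases contain the following facts:
\begin{enumerate}
\item $\In(p,h)$, $\Out(h,p\cdot\gamma(\alpha))$ and $L_u(h,\alpha(u))$, for each pair $h=(p,\alpha)$ and each $u\in W$;
\item $A_a(p,p\cdot a)$, for each $p\in\Omega$ and $a\in\Sigma$;
\item $\St(o,0)$, $\St(o\cdot t,1)$, $\Fin(o\cdot w,0)$ and $\Fin(o\cdot wt,1)$.
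\end{enumerate}
In addition, $D_0$ contains $U(0)$ and $D_1$ contains $U(1)$.

Consider a cell $M_F$. If some parameter has a value outside $\{0,1\}$, then its matrix is zero in both databases. Otherwise let $\alpha:=\{u\in F\mid z_u=1\}$. For a given input $p\in\Omega$, exactly one value of $h$ satisfies the atoms of the cell. It is $(p,\alpha)$ in $D_0$ and $(p,\alpha\cup(W\setminus F))$ in $D_1$. Taking $F=\emptyset$, we see that $E$ has the value $\rho(1)$ in both databases, so they agree on (V0). It follows that
\begin{equation}\label{lookup}
N_F^{D_0}(\bar z)=\rho(\gamma(\alpha)),\qquad N_F^{D_1}(\bar z)=\rho(\gamma(F\setminus\alpha)).
\end{equation}

We claim that the following identities hold in $\Gamma$, for $u\in W$:
\begin{align}
\gamma(\{u\}\setminus\alpha)&=\gamma(\alpha)\,u=u\,\gamma(\alpha)
&&\text{if $u^2=1$ in $\Gamma$ and $\alpha\subseteq\{u\}$,}\label{flipone}\\
\gamma(\{u,ua\}\setminus\alpha)&=\gamma(\alpha)\,a
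&&\text{if $ua\in W$ and $\alpha\subseteq\{u,ua\}$.}\label{fliptwo}
\end{align}
The first is immediate. The second holds by the definition of $\gamma$ for $\alpha=\emptyset$ and $\alpha=\{u\}$, and the other two cases follow from these because $a^2=1$.

By (\ref{lookup})--(\ref{fliptwo}), passing from $D_0$ to $D_1$ has the following effect on the remaining views.
\begin{itemize}
\item In (V1) and (V2), it inserts $\rho(aa)=\rho(1)$ between the two factors.
\item In (V3), it multiplies the value by $\rho(r)=\rho(1)$.
\item In (V4), it replaces the middle factor $\rho(a)$ by $\rho(b\cdot a\cdot aba)=\rho(a)$.
\item In (V5), it inserts $\rho(tt)=\rho(1)$ between the two factors. This is because $s^{D_0}=\delta_o$ and $f^{D_0}=\delta_{o\cdot w}$, while
\[
(s^{D_1})^\T=\delta_{o\cdot t}^\T=\delta_o^\T\rho(t),\qquad f^{D_1}=\delta_{o\cdot wt}=\rho(t)\,\delta_{o\cdot w}.
\]
\end{itemize}
Hence the two databases agree on $\V_\Gamma$. However,
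\[
q_w^{D_0}=\delta_o^\T\,\rho(w)\,\delta_{o\cdot w}=1,\qquad
q_w^{D_1}=\delta_{o\cdot t}^\T\,\rho(w)\,\delta_{o\cdot wt}=0,
\]
where the last equality holds because $o\cdot tw\neq o\cdot wt$.
\end{proof}

\subsection{From two databases to a linear representation}

For the converse, let $D_0$ and $D_1$ be arbitrary $\R$-databases that agree on $\V_\Gamma$. They need not resemble the databases built above. We use the notation of Section \ref{unfold} and put
\[
X_u:=N(\{u\}),\qquad \oX_u:=\oN(\{u\}),\qquad s_i:=s^{D_i},\qquad f_i:=f^{D_i}.
\]
We apply Lemma \ref{cases} to the views with the following choices of sets:
\begin{itemize}
\item for (V1), the pairs $(\{a\},\{a\})$, $(\{a\},\emptyset)$ and $(\emptyset,\{a\})$;
\item for (V2), the pairs $(\{u\},\{a\})$ and $(\{ua\},\{a\})$;
\item for (V3), the set $\{r\}$;
\item for (V4), the pair $(\{b\},\emptyset)$;
\item for both views in (V5), the set $\{t\}$.
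\end{itemize}
This yields, respectively,
\begin{gather}
X_a^2=P^2,\qquad X_aP=P\oX_a,\qquad PX_a=\oX_aP,\label{e1}\\
X_uX_a=\oX_{ua}P,\qquad X_{ua}X_a=\oX_uP,\label{e2}\\
X_r=P,\label{e3}\\
X_bA_aP=PA_a\oX_{aba},\label{e4}\\
s_0^\T X_t=s_1^\T P,\qquad X_tf_0=Pf_1.\label{e5}
\end{gather}

Let $H$ be the image of $P$, acting on column vectors. Since $P$ is real and symmetric, it restricts to a bijection of $H$.

\begin{lemma}\label{rep}
Each $X_a$ with $a\in\Sigma$ commutes with $P$. Furthermore, there is a homomorphism $g\mapsto Y_g$ from $\Gamma$ to the group of linear bijections of $H$ such that each $Y_g$ commutes with $P$ on $H$, and
\begin{equation}\label{onH}
X_u\,\xi\ =\ \oX_u\,\xi\ =\ Y_uP\,\xi\qquad\text{for all $u\in W$ and $\xi\in H$.}
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{e1}) we have $X_aP^2=P\oX_aP=P^2X_a$. The matrix $P=EE^\T$ is diagonalisable and has nonnegative eigenvalues. Choose a polynomial that maps $\lambda^2$ to $\lambda$ for each of these eigenvalues $\lambda$. It maps $P^2$ to $P$, so $X_a$ commutes with $P$.

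In particular, $X_a$ maps $H$ into $H$. Define $Y_a:=X_aP^{-1}$ on $H$. This map commutes with $P$, and $Y_a^2$ is the identity by (\ref{e1}). For a word $u=a_1\cdots a_m$, put $Y_u:=Y_{a_1}\cdots Y_{a_m}$.

We prove (\ref{onH}) by induction on the length of $u$. For a letter $a$, we have $X_a=Y_aP$ on $H$ by definition. Also $\oX_aP=PX_a=X_aP$, so $\oX_a$ and $X_a$ coincide on $H$.

Now let $ua\in W$ with $u$ nonempty. Then $u\in W$, since $W$ is closed under nonempty prefixes. For $\xi\in H$, equations (\ref{e2}) and the induction hypothesis give
\begin{align*}
\oX_{ua}(P\xi)&=X_uX_a\xi=Y_uP\,Y_aP\,\xi=Y_{ua}P\,(P\xi),\\
X_{ua}(Y_aP\xi)&=\oX_uP\xi=Y_uP^2\xi=Y_{ua}P\,(Y_aP\xi).
\end{align*}
Both $P$ and $Y_aP$ map $H$ onto $H$, so (\ref{onH}) holds for $ua$.

Finally, (\ref{e3}) and (\ref{onH}) show that $Y_r$ is the identity for each $r\in R$. Thus all defining relations of $\Gamma$ are satisfied, and $Y_u$ depends only on the group element that $u$ represents.
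\end{proof}

\begin{proposition}\label{determined}
If $w$ finitely commutes with $t$, then $\V_\Gamma$ determines $q_w$ over $\R$.
\end{proposition}

\begin{proof}
Let $D_0$ and $D_1$ be as above, and let $w=a_1\cdots a_m$. The matrix $PA_a$ maps $H$ into $H$. Let $Q_a$ be its restriction to $H$, and put $Q:=Q_{a_1}\cdots Q_{a_m}$. Then
\begin{equation}\label{value}
q_w^{D_i}\ =\ s_i^\T\,Q\,Pf_i\qquad(i=0,1).
\end{equation}

Multiply (\ref{e4}) by $P$ on the left. Since $X_b$ commutes with $P$, we obtain $X_b(PA_a)P=P(PA_a)\oX_{aba}$. By (\ref{onH}), on $H$ this reads
\[
P\,Y_b\,Q_a\,P\ =\ P\,Q_a\,Y_{aba}\,P .
\]
Cancelling $P$ on both sides gives $Y_bQ_a=Q_aY_{aba}$. The letters $b$ generate $\Gamma$, and $g\mapsto aga$ is an automorphism of $\Gamma$. Hence $Y_gQ_a=Q_aY_{aga}$ for all $g\in\Gamma$. Applying this to $a_1,\ldots,a_m$ in turn, we get
\begin{equation}\label{conj}
Y_t\,Q\ =\ Q\,Y_{w^{-1}tw}.
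\end{equation}

We next compare the two ends of the query. The first equation in (\ref{e5}) gives $s_1^\T P\xi=s_0^\T Y_tP\xi$ for $\xi\in H$. As $P$ maps $H$ onto $H$,
\begin{equation}\label{left}
s_1^\T\xi\ =\ s_0^\T Y_t\,\xi\qquad\text{for all $\xi\in H$.}
\end{equation}
The second equation in (\ref{e5}) gives $P(Pf_1)=PX_tf_0=X_t(Pf_0)=PY_t(Pf_0)$. As $P$ is injective on $H$,
\begin{equation}\label{right}
Pf_1\ =\ Y_t\,Pf_0 .
\end{equation}
Combining (\ref{value})--(\ref{right}), we find that
\[
q_w^{D_1}\ =\ s_0^\T\,Y_t\,Q\,Y_t\,Pf_0\ =\ s_0^\T\,Q\,Y_{w^{-1}twt}\,Pf_0 .
\]

By assumption, $w^{-1}twt$ is trivial in every finite quotient of $\Gamma$. The group $\{Y_g\mid g\in\Gamma\}$ is a quotient of $\Gamma$, and it is residually finite by Theorem \ref{malcev}. Therefore $Y_{w^{-1}twt}$ is the identity, and $q_w^{D_1}=q_w^{D_0}$.
\end{proof}

Propositions \ref{counter} and \ref{determined} together give the promised correspondence.

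\begin{theorem}\label{exact}
For every involutive presentation, every word $w\in\Sigma^*$ and every $K$, the set $\V_\Gamma$ determines $q_w$ over $K$ if and only if $w$ finitely commutes with $t$.
\end{theorem}

With Lemma \ref{group}, this already shows that determinacy is undecidable. It is so even when the views disclose every relation except a single unary one.

\section{Undecidability over directed graphs}\label{undec}

It remains to reduce the schema to one binary symbol. We call the databases over that schema \emph{graphs}.

\subsection{A translation that preserves multiplicities}

We use the familiar method of replacing relations by oriented paths that cannot be mapped to one another (see, e.g., \cite{HN}). Here we also have to check that the method preserves the counts.

Let the schema consist of a unary symbol $U$ and binary symbols $B_1,\ldots,B_n$, and put $d:=2n+3$. For $1\leq j\leq 2n+1$, let $Z_j$ be the path whose successive vertices have the \emph{levels}
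\[
0,\ 1,\ \ldots,\ j,\ j+1,\ j,\ j+1,\ \ldots,\ d,
\]
with each edge directed from the lower level to the higher. Each $Z_j$ has $d+2$ edges, and its inner vertices have levels strictly between $0$ and $d$. We regard it as a query $Z_j(x,m)$ whose free variables are its ends, with $x$ at level $0$ and $m$ at level $d$. Define
\[
B_i^\flat(x,y):=\exists m\,\bigl(Z_{2i-1}(x,m)\wedge Z_{2i}(y,m)\bigr),\qquad
U^\flat(x):=\exists m\,Z_{2n+1}(x,m).
\]
For a query $q$, let $q^\flat$ be obtained by replacing each atom with a fresh copy of the corresponding query. Then $q^\flat$ has the same free variables as $q$, and it is tree-shaped if $q$ is. We write $\V^\flat$ for $\{v^\flat\mid v\in\V\}$.

\begin{lemma}\label{graphs}
\
\begin{enumerate}
\item If $\V$ determines $q$ over $\R$, then $\V^\flat$ determines $q^\flat$ over $\R$.
\item If $\V^\flat$ determines $q^\flat$ over $\{0,1\}$, then $\V$ determines $q$ over $\{0,1\}$.
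\end{enumerate}
\end{lemma}

\begin{proof}
For a graph $G$ with real weights, let $G^\sharp$ be the $\R$-database that interprets each symbol $B$ of the original schema as $(B^\flat)^G$. By distributivity, $(v^\flat)^G=v^{G^\sharp}$ for every query $v$. This proves the first claim. For the second, it suffices to show that every $\{0,1\}$-database $D$ equals $G^\sharp$ for some $\{0,1\}$-graph $G$.

Give the constants of $D$ level $0$. For each fact $B_i(p,p')$ add a copy of $B_i^\flat(p,p')$, and for each fact $U(p)$ add a copy of $U^\flat(p)$, using new vertices for all quantified variables. In the resulting graph $G$, all levels lie between $0$ and $d$, and each edge raises the level by one.

Consider a homomorphism from $Z_j$ to $G$. It shifts all levels by the same amount, and this amount is $0$ because $Z_j$ has vertices at levels $0$ and $d$. If we delete levels $0$ and $d$ from $G$, the connected components are the interiors of the added paths. So the homomorphism maps the interior of $Z_j$ into the interior of one added path, a copy of some $Z_k$, and it maps the ends to the ends of that path. It thus describes a walk of length $d+2$ between the ends of a path of length $d+2$. Such a walk is the path itself. Comparing the sequences of levels, we get $j=k$.

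The homomorphisms from $Z_j$ to $G$ are therefore exactly the isomorphisms onto the added copies of $Z_j$, one for each copy. Each vertex at level $d$ belongs to exactly one fact of $D$. Hence $(B^\flat)^G$ takes the value $1$ on the tuples that $D$ puts in $B$, and the value $0$ elsewhere. This means that $G^\sharp=D$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
There is a finite set $\V$ of tree-shaped conjunctive queries over one binary relation symbol, each with at most five free variables, that has the following property. For every $K$ with $\{0,1\}\subseteq K\subseteq\R$, the set of Boolean tree-shaped conjunctive queries that $\V$ determines over $K$ is not recursively enumerable.

In particular, determinacy of conjunctive queries under bag semantics is undecidable.
\end{theorem}

\begin{proof}
Take the presentation of Lemma \ref{group}, and let $\V:=\V_\Gamma^\flat$. The query $q_w^\flat$ is Boolean and tree-shaped, and it is computable from $w$.

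If $w$ finitely commutes with $t$, then $\V$ determines $q_w^\flat$ over $\R$, by Proposition \ref{determined} and Lemma \ref{graphs}. Hence it does so over $K$. If $w$ does not finitely commute with $t$, then $\V$ does not determine $q_w^\flat$ over $\{0,1\}$, by Proposition \ref{counter} and Lemma \ref{graphs}. Hence it does not do so over $K$.

An enumeration of the queries that $\V$ determines over $K$ would thus yield an enumeration of the words that finitely commute with $t$, contrary to Lemma \ref{group}.
\end{proof}

Propositional determinacy always has a finite certificate that can be checked mechanically, namely a disjunction of types. For counting queries there can be no such certificates, even if the views are fixed.

\begin{corollary}
Let $\V$ be as in Theorem \ref{main}, and consider determinacy over $\{0,1\}$.
\begin{enumerate}
\item No proof system with a decidable set of proofs derives exactly the true statements of the form ``$\V$ determines $q$''.
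\item No computable function of $q$ bounds the number of edges in a smallest pair of graphs that agree on $\V$ but not on $q$, for those $q$ for which such a pair exists.
\end{enumerate}
\end{corollary}

\begin{proof}
A proof system as in the first claim would enumerate the determined queries. A bound as in the second would decide determinacy, since up to renaming of constants there are only finitely many pairs of graphs within the bound.
\end{proof}

\section{Directions for further work}\label{further}

We have shown that determinacy of conjunctive queries under bag semantics is undecidable, and that it stays so for fixed tree-shaped views over directed graphs. We close with three questions that our argument does not answer.

\subsection{Views with few free variables}

Determinacy is decidable for Boolean views and queries \cite{KMO}, and undecidable for views with five free variables. We do not claim that five is optimal. The unary case is of particular interest, since it is decidable under set semantics \cite{NSV}.

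\subsection{Computing a determined answer}

When $\V$ determines $q$ over $\{0,1\}$, the answer to $q$ is a function of the answers to the views. One can compute it by searching for any database that produces the given answers. Our proof of Proposition \ref{determined} compares two databases and gives no better method. Can this function always be computed in polynomial time, for fixed $\V$ and $q$?

\subsection{Other domains of weights}

The order of the real numbers enters through the matrix $EE^\T$. It ensures that this matrix is invertible on its image and is a polynomial in its own square. Both properties can fail over the complex numbers and over finite fields. Proposition \ref{counter} remains valid for such weights, so the question there is what can replace Lemma \ref{rep}.

\begin{thebibliography}{KMO22}

\bibitem[Afr11]{Afrati}
Foto Afrati.
\newblock Determinacy and query rewriting for conjunctive queries and views.
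\newblock {\em Theoretical Computer Science}, 412(11):1005--1021, 2011.

\bibitem[Arm74]{Armstrong}
William Armstrong.
\newblock Dependency structures of data base relationships.
\newblock In {\em IFIP Congress}, pages 580--583, 1974.

\bibitem[BW15]{BW}
Martin Bridson and Henry Wilton.
\newblock The triviality problem for profinite completions.
\newblock {\em Inventiones Mathematicae}, 202(2):839--874, 2015.

\bibitem[CV93]{CV}
Surajit Chaudhuri and Moshe Vardi.
\newblock Optimization of real conjunctive queries.
\newblock In {\em PODS 1993}, pages 59--70, 1993.

\bibitem[GK16]{GK}
Valentin Goranko and Antti Kuusisto.
\newblock Logics for propositional determinacy and independence.
\newblock arXiv:1609.07398, 2016.

\bibitem[GKT07]{GKT}
Todd Green, Grigoris Karvounarakis, and Val Tannen.
\newblock Provenance semirings.
\newblock In {\em PODS 2007}, pages 31--40, 2007.

\bibitem[GM15]{GM15}
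Tomasz Gogacz and Jerzy Marcinkowski.
\newblock The hunt for a red spider: conjunctive query determinacy is undecidable.
\newblock In {\em LICS 2015}, 2015.

\bibitem[GM16]{GM16}
Tomasz Gogacz and Jerzy Marcinkowski.
\newblock Red spider meets a rainworm: conjunctive query finite determinacy is undecidable.
\newblock In {\em PODS 2016}, 2016.

\bibitem[HN04]{HN}
Pavol Hell and Jaroslav Ne\v{s}et\v{r}il.
\newblock {\em Graphs and Homomorphisms}.
\newblock Oxford University Press, 2004.

\bibitem[KMO22]{KMO}
Jaros{\l}aw Kwiecie\'n, Jerzy Marcinkowski, and Piotr Ostropolski-Nalewaja.
\newblock Determinacy of real conjunctive queries. The Boolean case.
\newblock In {\em PODS 2022}, 2022.

\bibitem[KY22]{KY}
Lukas K\"uhne and Geva Yashfe.
\newblock Representability of matroids by $c$-arrangements is undecidable.
\newblock {\em Israel Journal of Mathematics}, 252:95--147, 2022.

\bibitem[Mal40]{Malcev}
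Anatoly Malcev.
\newblock On isomorphic matrix representations of infinite groups.
\newblock {\em Matematicheskii Sbornik}, 8(50):405--422, 1940.

\bibitem[NSV10]{NSV}
Alan Nash, Luc Segoufin, and Victor Vianu.
\newblock Views and queries: determinacy and rewriting.
\newblock {\em ACM Transactions on Database Systems}, 35(3), 2010.

\bibitem[Slo81]{Slobodskoi}
A.~M. Slobodskoi.
\newblock Unsolvability of the universal theory of finite groups.
\newblock {\em Algebra and Logic}, 20(2):139--156, 1981.

\bibitem[SV05]{SV}
Luc Segoufin and Victor Vianu.
\newblock Views and queries: determinacy and rewriting.
\newblock In {\em PODS 2005}, pages 49--60, 2005.

\bibitem[V\"a\"a07]{Vaananen}
Jouko V\"a\"an\"anen.
\newblock {\em Dependence Logic}.
\newblock Cambridge University Press, 2007.

\end{thebibliography}

\end{document}
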